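\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{A short proof of Huneau's theorem on the constraint equations with a translational space-like Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Huneau's theorem on small asymptotically flat solutions of the vacuum constraint equations with a translational space-like Killing field. We work with the whole second fundamental form rather than with its trace and its traceless part. Its leading term at infinity has rank one, which makes each of the required cancellations immediate. Once the deficit angle and the linear momentum are counted among the unknowns, the system consists of one fixed linear isomorphism and a bounded quadratic term, and a single contraction solves it.
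\end{abstract}

\section{Introduction}

For vacuum space-times invariant under a space-like translation, the Einstein constraint equations become an elliptic system on a surface. Compact surfaces were treated by Choquet-Bruhat and Moncrief \cite{CBM}. On $\R^2$, small solutions were constructed by Huneau \cite{H1}. She refined their expansion at infinity in \cite{H2}, assuming more decay, and went on to prove the stability of Minkowski space-time in this symmetry class \cite{H3}. Huneau and Luk \cite{HL} and Touati \cite{T} solve the constraints on maximal slices, where the equations decouple but the total momentum has to vanish. The theorem of \cite{H1} has no such restriction, and our purpose is to give a simpler proof of it.

\subsection{Reduction of the Einstein equations}

Write the invariant metric as $e^{-2\gamma}\mathbf g+e^{2\gamma}(dx^3+A)^2$, with $\mathbf g$, $\gamma$ and $A$ defined on $\R^{1+2}$, and let $\omega$ be the twist potential of $A$. The vacuum equations say that $u=(\gamma,\omega)$ is a wave map and that $\mathbf g$ has Ricci tensor $\partial_\mu u.\partial_\nu u$. Here the dot is the scalar product of the target metric $2d\gamma^2+\frac12e^{-4\gamma}d\omega^2$ (see \cite[Appendix VII]{CB} or \cite{H1}). All we shall need about this product is the Cauchy--Schwarz inequality.

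\subsection{Constraint equations}

We use the rescaled variables of \cite{H1}. The initial surface $\R^2$ has metric $e^{2\lambda}|dx|^2$, mean curvature $e^{-\lambda}\tau$ and traceless second fundamental form $e^{\lambda}H$, and the unit normal derivative of $u$ is $e^{-\lambda}\dot u$. The constraints are
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_i H_{ij}+H_{ij}\partial_i\lambda=-\dot u.\partial_j u+\frac12\partial_j\tau-\frac12\tau\partial_j\lambda,\\[3pt]
\Delta\lambda+\frac12\dot u^2+\frac12|\nabla u|^2+\frac12|H|^2-\frac14\tau^2=0,
\end{array}\right.
\end{equation}
with $\Delta=\partial_1^2+\partial_2^2$. The first line is the momentum constraint and the second is the Lichnerowicz equation. In general $H$ and $\nabla\lambda$ decay only like $1/|x|$, so the quadratic terms, taken one at a time, are not integrable. Huneau found an ansatz for $H$ and $\tau$ under which their non-integrable parts cancel.

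In \cite{H1} the momentum constraint is split into three equations, which are solved through computations in Cartesian components. The resulting tail of order $1/|x|$ is matched with the ansatz by a finite-dimensional fixed point, nested inside the main iteration, and the contraction estimate must then be carried through each of these steps. In \cite{H2} the momentum constraint is multiplied by $e^\lambda$, and the asymptotic parameters are again selected at each iteration, by orthogonality conditions. The proof below has no splitting, no matching and no inner problem for the parameters. They enter a linear operator which depends neither on the data nor on the iterate, and which is inverted once.

The ansatz and the cancellations are Huneau's. The rank one tensor on which we base the proof is displayed in \cite{H1}, in a comment on the origin of the ansatz. Identity \eqref{ray} appears in components in \cite{H2}, where it is also observed that the three parameters correspond to three orthogonality conditions. Our contribution is the reduction of the proof to these facts. The general scheme is familiar in three space dimensions: see \cite{CIY} for the perturbative treatment of the coupled system, \cite{CS,N} for the use of asymptotic charges to compensate a cokernel, and \cite{MOT} for the constraints as divergence equations in trace-reversed variables.

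\section{Main result}

Throughout, $-1<\delta<0$ is fixed, as is a smooth function $\chi(r)$ with values in $[0,1]$ which equals $0$ for $r\le1$ and $1$ for $r\ge2$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $\delta$ and $\chi$. In polar coordinates $(r,\theta)$ we set
$$e_r=(\cos\theta,\sin\theta),\quad e_\theta=(-\sin\theta,\cos\theta),\quad \jx=(1+r^2)^{1/2},\quad \ell(r)=\chi(r)\ln r.$$
The identity matrix is $I$, and $(\dv A)_j=\partial_iA_{ij}$. Equations hold in the sense of distributions.

\subsection{Weighted Sobolev spaces}

\begin{df}
For $m\in\mathbb N$ and $\mu\in\R$, the space $H^m_\mu$ consists of the $v\in H^m_{loc}(\R^2)$ for which
$$\|v\|_{H^m_\mu}=\sum_{|\beta|\le m}\|\jx^{\mu+|\beta|}\partial^\beta v\|_{L^2}$$
is finite. The symmetric traceless $2\times2$ matrices with entries in $H^m_\mu$ form the space $\HH^m_\mu$. We abbreviate $Y=H^0_{\delta+2}$ and $Y_0=\{f\in Y:\int f=0\}$.
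\end{df}

By truncation and mollification, $C_0^\infty$ is dense in $H^m_\mu$. Since $\delta>-1$, we have continuous inclusions $H^0_{\delta+1}\subset L^2$ and $Y\subset L^1$, and $1\notin H^0_\delta$. By density,
\begin{equation}\label{mean}
\partial_jv\in Y_0\quad\text{for all }v\in H^1_{\delta+1}.
\end{equation}
We need two standard lemmas, which we prove for completeness.

\begin{lm}\label{prod}
For $v,w\in H^1_{\delta+1}$ and $\jx g\in L^\infty$,
$$\|gv\|_Y\le\|\jx g\|_{L^\infty}\|v\|_{H^1_{\delta+1}},\qquad \|vw\|_Y\lesssim\|v\|_{H^1_{\delta+1}}\|w\|_{H^1_{\delta+1}}.$$
\end{lm}

\begin{proof}
The first bound is clear. For the second we may take $v,w\in C^\infty_0$. The Gagliardo--Nirenberg inequality $\|h\|_{L^2}\le\|\nabla h\|_{L^1}$ for $h=\jx^{\delta+2}vw$, followed by Cauchy--Schwarz, gives $\|vw\|_Y\lesssim\|v\|_{H^1_{\delta+1}}\|w\|_{L^2}+\|v\|_{L^2}\|w\|_{H^1_{\delta+1}}$.
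\end{proof}

In the next lemma, the assertion on $\Delta$ is a special case of a theorem of McOwen \cite{M}. We obtain it by the classical passage to the cylinder \cite{K,LM}.

\begin{lm}\label{inv}
The operators $\Delta:H^2_\delta\to Y_0$ and $\dv:\HH^1_{\delta+1}\to Y_0^2$ are isomorphisms.
\end{lm}

\begin{proof}
Both are bounded, and take values in the stated spaces by \eqref{mean}. By the bounded inverse theorem it suffices to show that they are bijective.

A harmonic function in $L^2(\R^2)$ vanishes. Thus $\Delta v=0$ gives $\nabla v=0$, and then $v=0$ as $1\notin H^0_\delta$. Likewise, $\dv A=0$ is the Cauchy--Riemann system for $A_{11}-iA_{12}\in L^2$, and gives $A=0$.

Let $f\in Y_0$. Put $\sigma=\delta+1\in(0,1)$ and $s=\ln r$, so that $r^2\Delta=\partial_s^2+\partial_\theta^2$ and $dx=r^2\,ds\,d\theta$. On the cylinder $Z=\R_s\times\Sph$, the operator $P=(\partial_s-\sigma)^2+\partial_\theta^2$ has symbol
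$$(i\xi-\sigma-k)(i\xi-\sigma+k),\qquad (\xi,k)\in\R\times\mathbb Z,$$
whose modulus is $\gtrsim1+\xi^2+k^2$ because $\sigma\notin\mathbb Z$. As $r^{\sigma+2}f\in L^2(Z)$, Plancherel's theorem yields $w\in H^2(Z)$ with $Pw=r^{\sigma+2}f$. By the chain rule, $v=r^{-\sigma}w$ satisfies
\begin{equation}\label{weights}
r^{\delta+j}\nabla^jv\in L^2(\R^2\setminus\{0\}),\qquad j=0,1,2.
\end{equation}
In particular $v\in L^2_{loc}(\R^2)$, since $\delta<0$. For $\varphi\in C_0^\infty(\R^2)$, the function $\varphi-\varphi(0)$ and its derivatives in $(s,\theta)$ are bounded by multiples of $\min(r,1)$. As $0<\sigma<1$, it follows that $\psi=r^{-\sigma}(\varphi-\varphi(0))$ lies in $H^2(Z)$. Moreover $P^*\psi=r^{2-\sigma}\Delta\varphi$, so
$$\int v\,\Delta\varphi\,dx=\int_Zw\,P^*\psi=\int_Z(Pw)\,\psi=\int f\,(\varphi-\varphi(0))\,dx=\int f\varphi\,dx.$$
Hence $\Delta v=f$ on all of $\R^2$. Interior regularity gives $v\in H^2_{loc}$, and \eqref{weights} then gives $v\in H^2_\delta$.

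Finally, for $f\in Y_0^2$, solve $\Delta v=f$ componentwise. The matrix $A=\nabla v+(\nabla v)^T-(\dv v)I$ belongs to $\HH^1_{\delta+1}$, and $\dv A=\Delta v=f$.
\end{proof}

\subsection{Main result}

As in \cite{H1}, let
\begin{equation}\label{Htheta}
H_\theta=-\frac{\chi(r)}{2r}\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix}=\frac{\chi(r)}{r}\Big(e_\theta\otimes e_\theta-\frac12I\Big).
\end{equation}
We replace the parameters $\rho,\eta$ of \cite{H1} by the vector $p=(\rho\cos\eta,\rho\sin\eta)$, so that $\rho\cos(\theta-\eta)=p\cdot e_r$. The unknown is
$$U=(p,\wt H,\alpha,\wt\lambda)\in X=\R^2\times\HH^1_{\delta+1}\times\R\times H^2_\delta,$$
and $\|U\|_X$ is the sum of the four norms.

\begin{thm}[Huneau \cite{H1}]\label{main}
There are $\varepsilon_0,c>0$, depending only on $\delta$ and $\chi$, with the following property. Suppose that $\dot u^2,|\nabla u|^2\in H^0_{\delta+2}$, $\wt\tau\in H^1_{\delta+1}$ and $b\in L^\infty(\Sph)$ satisfy $\int_{\Sph}b\,e_r\,d\theta=0$ and
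\begin{equation}\label{small}
\|\dot u^2\|_{H^0_{\delta+2}}+\||\nabla u|^2\|_{H^0_{\delta+2}}+\|\wt\tau\|_{H^1_{\delta+1}}+\|b\|_{L^\infty}\le\varepsilon\le\varepsilon_0.
\end{equation}
Then there is exactly one $U\in X$ with $|\alpha|+\|\wt\lambda\|_{H^2_\delta}\le c$ such that, with $a=b+p\cdot e_r$,
\begin{equation}\label{ansatz}
H=a(\theta)H_\theta+\wt H,\qquad \tau=\frac{\chi(r)}{r}a(\theta)+\wt\tau,\qquad \lambda=-\alpha\chi(r)\ln r+\wt\lambda
\end{equation}
solve \eqref{sys}. It satisfies $\|U\|_X\lesssim\varepsilon$ and
\begin{equation}\label{charges}
\alpha=\frac1{4\pi}\int\big(\dot u^2+|\nabla u|^2\big)+O(\varepsilon^2),\qquad
p_j=\frac1\pi\int\dot u.\partial_ju+O(\varepsilon^2),\quad j=1,2.
\end{equation}
\end{thm}

\paragraph{Comments on Theorem \ref{main}}
\begin{enumerate}
\item In \cite{H1}, $\varepsilon$ denotes $\int(\dot u^2+|\nabla u|^2)$, and the sum of norms in \eqref{small} is assumed to be at most $C\varepsilon$. That statement is recovered by applying Theorem \ref{main} with $C\varepsilon$ in place of $\varepsilon$.
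\item As in \cite{H1}, uniqueness concerns small solutions. The argument there gives it for $(\alpha,\wt\lambda,\wt H)$ in a ball of radius $O(\varepsilon)$. The class above is larger, since $c$ does not depend on $\varepsilon$ and no bound is imposed on $\wt H$. The pair $(\rho,\eta)$ is determined by $p$ up to the usual ambiguity of polar coordinates.
\end{enumerate}

\subsection{Outline of the proof}

Set $K=H+\frac12\tau I$, so that $e^\lambda K$ is the second fundamental form. Since $\tau I-K=\frac12\tau I-H$ and $\det K=\frac14\tau^2-\frac12|H|^2$, the system \eqref{sys} is
\begin{align}
\dv(\tau I-K)&=\dot u.\nabla u+K\nabla\lambda,\label{mom}\\
-\Delta\lambda&=\tfrac12\big(\dot u^2+|\nabla u|^2\big)-\det K.\label{ham}
\end{align}
By \eqref{Htheta}, the ansatz \eqref{ansatz} for $H$ and $\tau$ reads
\begin{equation}\label{K}
K=\frac{\chi a}{r}\,e_\theta\otimes e_\theta+\wt K,\qquad \wt K=\wt H+\tfrac12\wt\tau I.
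\end{equation}
The leading term annihilates radial vectors and has zero determinant, and we shall see that its contribution to the left-hand side of \eqref{mom} has compact support. In Sections \ref{secmom} and \ref{seclic} we deduce that each constraint has an invertible linear part and a bounded quadratic part. Section \ref{secproof} applies the contraction principle. For $K$ and $\lambda$ as in \eqref{K} and \eqref{ansatz}, we write
$$\|K\|=\|a\|_{L^\infty}+\|\wt K\|_{H^1_{\delta+1}},\qquad\|\lambda\|=|\alpha|+\|\wt\lambda\|_{H^2_\delta}.$$

\section{The momentum constraint}\label{secmom}

\begin{prp}\label{pmom}
Under \eqref{ansatz}, equation \eqref{mom} is equivalent to $L_1(p,\wt H)=S_1+K\nabla\lambda$, where
$$L_1(p,\wt H)=\frac{\chi'}{r}(p\cdot e_r)e_r-\dv\wt H,\qquad S_1=\dot u.\nabla u-\frac12\nabla\wt\tau-\frac{\chi'}{r}\,b\,e_r.$$
The map $L_1:\R^2\times\HH^1_{\delta+1}\to Y^2$ is an isomorphism, and $\int L_1(p,\wt H)=\pi p$. Moreover
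\begin{equation}\label{q1}
\|K\nabla\lambda\|_Y\lesssim\|K\|\,\|\lambda\|.
\end{equation}
\end{prp}

\begin{proof}
By \eqref{K}, $\tau I-K=\frac{\chi a}{r}e_r\otimes e_r+\frac12\wt\tau I-\wt H$. The equivalence therefore follows from
\begin{equation}\label{ray}
\dv\Big(\frac{\chi a}{r}\,e_r\otimes e_r\Big)=\frac{\chi'a}{r}\,e_r.
\end{equation}
This holds for every $a\in L^\infty(\Sph)$, by integration by parts along rays: for $\varphi\in C_0^\infty(\R^2)$,
$$-\int\frac{\chi a}{r}\,e_r\,(e_r\cdot\nabla\varphi)\,dx=-\int_{\Sph}a\,e_r\int_0^\infty\chi\,\partial_r\varphi\,dr\,d\theta=\int\frac{\chi'a}{r}\,e_r\,\varphi\,dx.$$

By \eqref{mean} and $\int_0^\infty\chi'\,dr=1$, we have $\int L_1(p,\wt H)=\int_{\Sph}(p\cdot e_r)e_r\,d\theta=\pi p$. So $L_1(p,\wt H)=f$ forces $p=\frac1\pi\int f$. With this $p$, the equation prescribes $\dv\wt H$ as an element of $Y_0^2$, and Lemma \ref{inv} shows that $L_1$ is an isomorphism.

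Finally, $\nabla\lambda=-\alpha\ell'e_r+\nabla\wt\lambda$ and $e_\theta\cdot e_r=0$, so
$$K\nabla\lambda=\frac{\chi a}{r}(e_\theta\cdot\nabla\wt\lambda)e_\theta-\alpha\ell'\,\wt Ke_r+\wt K\nabla\wt\lambda.$$
Since $\chi/r+|\ell'|\lesssim\jx^{-1}$ and $\|\nabla\wt\lambda\|_{H^1_{\delta+1}}\lesssim\|\wt\lambda\|_{H^2_\delta}$, Lemma \ref{prod} gives \eqref{q1}.
\end{proof}

\section{The Lichnerowicz equation}\label{seclic}

\begin{prp}\label{pham}
Under \eqref{ansatz}, equation \eqref{ham} is equivalent to $L_2(\alpha,\wt\lambda)=S_2-\det K$, where
$$L_2(\alpha,\wt\lambda)=\alpha\Delta\ell-\Delta\wt\lambda,\qquad S_2=\tfrac12\big(\dot u^2+|\nabla u|^2\big).$$
The map $L_2:\R\times H^2_\delta\to Y$ is an isomorphism, and $\int L_2(\alpha,\wt\lambda)=2\pi\alpha$. For any $K,K'$ of the form \eqref{K}, including $K'=0$,
\begin{equation}\label{q2}
\|\det K-\det K'\|_Y\lesssim\big(\|K\|+\|K'\|\big)\|K-K'\|.
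\end{equation}
\end{prp}

\begin{proof}
The equivalence is immediate. The function $\Delta\ell$ is smooth and supported in $1\le r\le2$, and its integral is $2\pi$ by the divergence theorem. With \eqref{mean} this gives $\int L_2(\alpha,\wt\lambda)=2\pi\alpha$. So $L_2(\alpha,\wt\lambda)=f$ forces $\alpha=\frac1{2\pi}\int f$, and Lemma \ref{inv} shows as before that $L_2$ is an isomorphism.

Computing the determinant of \eqref{K} in the basis $(e_r,e_\theta)$, we find
$$\det K=\frac{\chi a}{r}\,e_r\cdot\wt Ke_r+\wt K_{11}\wt K_{22}-\wt K_{12}^2.$$
By Lemma \ref{prod}, this is $B(K,K)$ for a bounded bilinear map $B$ with values in $Y$. Writing $\det K-\det K'=B(K,K-K')+B(K-K',K')$ gives \eqref{q2}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Let $L=(L_1,L_2):X\to Y^3$, $S=(S_1,S_2)$ and $Q(U)=(K\nabla\lambda,-\det K)$. By Propositions \ref{pmom} and \ref{pham}, $L$ is an isomorphism, and \eqref{ansatz} solves \eqref{sys} if and only if
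$$U=F(U):=L^{-1}\big(S+Q(U)\big).$$

\paragraph{Existence.}
Since $|\dot u.\nabla u|\le\frac12(\dot u^2+|\nabla u|^2)$, we have $\|S\|_Y\lesssim\varepsilon$. The pair $(K,\lambda)$ is a bounded linear function of $(U,b,\wt\tau)$, so $\|K\|+\|\lambda\|\lesssim\|U\|_X+\varepsilon$. Hence \eqref{q1} and \eqref{q2} provide $C=C(\delta,\chi)\ge1$ such that, for $\varepsilon\le1$,
$$\|F(0)\|_X\le C\varepsilon,\qquad\|F(U)-F(U')\|_X\le C\big(\|U\|_X+\|U'\|_X+\varepsilon\big)\|U-U'\|_X.$$
Take $R=1/(6C)$ and $\varepsilon_0\le R/(2C)$. On the ball $\|U\|_X\le R$, the map $F$ is $\frac12$-Lipschitz, and $\|F(U)\|_X\le C\varepsilon+\frac12\|U\|_X\le R$. So $F$ has exactly one fixed point in this ball, and it satisfies $\|U\|_X\le2C\varepsilon$.

\paragraph{The values of $p$ and $\alpha$.}
Integrate $LU=S+Q(U)$ over $\R^2$. By \eqref{mean} and $\int_{\Sph}b\,e_r\,d\theta=0$,
$$\pi p=\int\dot u.\nabla u+\int K\nabla\lambda,\qquad 2\pi\alpha=\frac12\int\big(\dot u^2+|\nabla u|^2\big)-\int\det K.$$
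As $\|Q(U)\|_{L^1}\lesssim\|Q(U)\|_Y\lesssim\varepsilon^2$, this proves \eqref{charges}.

\paragraph{Uniqueness.}
Let $U\in X$ be any solution with $\|\lambda\|\le c$. Proposition \ref{pmom} gives
$$|p|+\|\wt H\|_{\HH^1_{\delta+1}}\lesssim\varepsilon+c\big(\varepsilon+|p|+\|\wt H\|_{\HH^1_{\delta+1}}\big).$$
Fix $c\le R/2$ so small that this implies $|p|+\|\wt H\|_{\HH^1_{\delta+1}}\lesssim\varepsilon$. For $\varepsilon_0$ small enough we then have $\|U\|_X\le R$, so $U$ is the fixed point found above. That fixed point does satisfy $\|\lambda\|\le c$ once $2C\varepsilon_0\le c$. \qed

\end{document}
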